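\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.1cm]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbf{B}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ef}{\mathsf{E}}
\newcommand{\Mf}{\mathsf{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EllT}{\mathcal{E}ll_{\T}}
\newcommand{\wEllT}{\widetilde{\mathcal{E}ll}_{\T}}
\newcommand{\Fin}{\mathcal{S}_*^{\T,\mathrm{fin}}}
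\newcommand{\SW}{\mathrm{SW}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\TMF}{\mathrm{TMF}}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\uMap}{\underline{Map}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\colim}{colim}

\begin{document}
\title{On the circle fixed points of equivariant elliptic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gepner and Meier showed that restriction and transfer split the circle fixed points of equivariant elliptic cohomology as $R\oplus\Sigma R$. We give a short proof that starts from the definitions and includes the construction of the genuine equivariant spectrum. Its main step uses Euclid's algorithm to reduce the K\"unneth formula to the case of a circle with trivial action.
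\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The purpose of this note is to give a simpler proof of the main theorem of \cite{GM}, which computes the fixed points of equivariant elliptic cohomology for the circle group $\T$. We treat an arbitrary oriented spectral elliptic curve, so that the case of topological modular forms is included. We take over the definitions of \cite{GM}, but our argument does not rely on the results proved there.

\subsection{Motivation and main result}
Since the work of Grojnowski \cite{Gro} and Ginzburg--Kapranov--Vasserot \cite{GKV}, $\T$-equivariant elliptic cohomology has been viewed as a theory with values in sheaves on an elliptic curve. The value on a point is the structure sheaf, whose cohomology has rank one in degrees $0$ and $1$. One therefore expects the $\T$-fixed points to consist of two copies of the non-equivariant theory, as they do in Greenlees's rational theory \cite{Gre}.

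Building on a proposal of Lurie \cite{Survey}, Gepner and Meier proved this integrally. Let $p\colon\Ef\to\Mf$ be an oriented elliptic curve over a non-connective spectral Deligne--Mumford stack and put $R=\Gamma(\OO_{\Mf})$. They refine $R$ to a genuine $\T$-spectrum with fixed points $R^{\B\T}=\Gamma(\OO_{\Ef})$. These fixed points receive the restriction $p^*\colon R\to R^{\B\T}$ along $\T\to 1$ and the degree-shifting transfer $\tr\colon\Sigma R\to R^{\B\T}$.

\begin{theorem}[{\cite[Theorem 10.1]{GM}}]\label{thm:intro}
For every oriented elliptic curve, the map
\[(p^*,\tr)\colon R\oplus\Sigma R\longrightarrow R^{\B\T}\]
is an equivalence. In particular, $\TMF^{\B\T}\simeq\TMF\oplus\Sigma\TMF$.
\end{theorem}

\subsection{The method and its relation to earlier work}
The last step of the proof in \cite{GM} is a brief application of Riemann--Roch, and we keep it. Nearly all of the work comes before that step. It consists of three parts, each of which we replace.
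\begin{enumerate}
\item \emph{The K\"unneth formula.} In \cite[Sections 7 and 8]{GM}, the derived intersections $\Ef[m]\times_{\Ef}\Ef[n]$ are computed using formal completions, cospectra of coalgebras and the convergence of the Eilenberg--Moore spectral sequence. We observe instead that $\T/C_m\times\T/C_n$ and $\Ef[m]\times_{\Ef}\Ef[n]$ are both functorial in the homomorphism $(m,n)\colon\T\to\T^2$. An automorphism of $\T^2$ turns $(m,n)$ into $(d,0)$. Then one factor has trivial action, and the K\"unneth formula is automatic.
\item \emph{Invertibility of the values on representation spheres.} In \cite[Section 9]{GM}, this uses the evenness of the universal oriented curve and the flatness of multiplication by $n$. We only need a local equation for the zero section.
\item \emph{The genuine spectrum.} In \cite[Section 9 and Appendix C]{GM}, it comes from a symmetric monoidal universal property of $\T$-spectra, based on \cite{Rob}. We write down its deloopings one character at a time, for which no coherence data are required.
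\end{enumerate}

The closest work is that of Linskens, Meier and Neugebauer \cite{LMN}. In a much more general setting, they take the conclusion of our Lemma~\ref{lem:bott} as the definition of an orientation. They show that it is equivalent to a change-of-group property for a coherent family of cohomology theories for all tori \cite[Theorem 3.4.4]{LMN}, obtain the K\"unneth formula \cite[Proposition 3.4.5]{LMN}, and stabilize using the universal property. Thus it is known that Lemma~\ref{lem:bott} implies the K\"unneth formula, and we claim no priority for the idea of changing coordinates on a torus. What we offer is a direct proof of this implication in a few lines, with no cohomology theory for any group other than $\T$ and no change-of-group theorem. For other extensions of \cite{GM}, see \cite{GLP} and \cite{KP}.

Two further ingredients are borrowed. Lemma~\ref{lem:bott} is a form of Lurie's description of orientations by the Bott map \cite[Section 4.3]{EllII}. Delooping by means of the invertible sheaves attached to representation spheres is an idea from \cite{Gre} and \cite[Section 3]{Survey}, with roots in \cite{GKV}.

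\subsection{Outline of the paper}
Section~\ref{sec:definitions} recalls the definitions. Section~\ref{sec:zero} contains all the algebraic geometry we need, in the form of three local computations. We prove the K\"unneth formula in Section~\ref{sec:kunneth}, construct the genuine spectrum in Section~\ref{sec:spectrum} and compute its fixed points in Section~\ref{sec:fixed}.

\subsection*{Conventions}
We work with $\infty$-categories throughout. By a \emph{stack} we mean a non-connective spectral Deligne--Mumford stack, with the conventions of \cite{GM}; a subscript $0$ indicates the underlying classical stack. If $Z\to\Ef$ is affine, we also write $\OO_Z$ for the direct image of the structure sheaf in $\CAlg(\QCoh(\Ef))$. Direct images along affine morphisms commute with base change, and $\OO_{Z\times_{\Ef}Z'}\simeq\OO_Z\otimes\OO_{Z'}$. A $\T$-space is \emph{finite} if it is built from orbits by finite colimits. We write $\rho^n$ for the complex representation of $\T$ with character $z\mapsto z^n$. Finally, $BG$ is the classifying space of $G$, whereas $\B G=[\pt/G]$ is an orbispace in the sense of \cite{GH}.

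\section{Recollections on equivariant elliptic cohomology}\label{sec:definitions}
We begin by unwinding the definitions of \cite[Sections 3, 5 and 6]{GM} into the form in which we will use them.

An elliptic curve $p\colon\Ef\to\Mf$ is a strict abelian group object in stacks over $\Mf$ such that $p$ is flat and $\Ef_0\to\Mf_0$ is a classical elliptic curve. Its zero section $e\colon\Mf\to\Ef$ is affine. A \emph{preorientation} is a map of abelian group objects $\sigma\colon B\T\to\Map_{\Mf}(\Mf,\Ef)$. It is an \emph{orientation} if $\Mf$ is locally complex periodic and $\sigma$ identifies the Quillen formal group with the formal completion of $\Ef$. In particular, over an \'etale chart $\Spec A\to\Mf$ with $A$ complex periodic, an orientation induces an isomorphism of classical formal groups
\begin{equation}\label{eq:orientation}
\Spf A^0(B\T)\xrightarrow{\ \cong\ }\widehat{\Ef}_0 .
\end{equation}
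We fix an oriented elliptic curve for the rest of the paper.

Let $\Orb^{\mathrm{ab}}$ be the $\infty$-category of orbispaces $\B G$ with $G$ a compact abelian Lie group. The functor $\Ell$ from $\Orb^{\mathrm{ab}}$ to stacks over $\Mf$ sends $\B G$ to the stack of maps of preoriented abelian group objects from $\Map(\B G,\B\T)$ to $\Ef$.\footnote{In \cite{GM} this is formed over the connective cover of $\Mf$, and scalars are extended to $\OO_{\Mf}$ afterwards. Since the construction only involves finite limits, we may extend scalars first.} The base point of $\B G$ identifies $\Map(\B G,\B\T)$ with $\widehat G\times B\T$, the free preoriented abelian group on the character group $\widehat G$. So the definition says the following.
\begin{enumerate}
\item[(E1)] $\Ell(\B G)\simeq\Hom(\widehat G,\Ef)$, naturally in group homomorphisms. Here $\Hom(-,\Ef)$ takes $\Z$ to $\Ef$ and finite homotopy colimits to limits. Thus $\Ell(\B\T^r)$ is the $r$-fold power of $\Ef$ over $\Mf$, and $\Ell(\B C_n)$ is the fiber $\Ef[n]$ of $[n]\colon\Ef\to\Ef$ for $n\geq1$.
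\item[(E2)] The map $B\T\simeq\Map(\pt,\B\T)\to\Map_{\Mf}(\Mf,\Ef)$ induced by $\Ell$ is $\sigma$.
\end{enumerate}
Each orbit $\T/H$ has a quotient $[(\T/H)/\T]\simeq\B H$ over $\B\T$. By (E1), the resulting map $\Ell(\B H)\to\Ef$ is the identity or a base change of $e$, so it is affine.

\begin{definition}
For a $\T$-space $X$ we put
\[\EllT(X)=\lim_{\T/H\to X}\OO_{\Ell(\B H)}\ \in\ \CAlg(\QCoh(\Ef)).\]
This is the extension of $\T/H\mapsto\OO_{\Ell(\B H)}$ that takes colimits to limits. If $X$ is pointed, $\wEllT(X)$ denotes the fiber of $\EllT(X)\to\EllT(\pt)=\OO_{\Ef}$.
\end{definition}

\section{The zero section of an oriented elliptic curve}\label{sec:zero}
In this section we establish three properties of the zero section and its ideal
\[\II=\fib(\OO_{\Ef}\to e_*\OO_{\Mf}).\]
All three are \'etale local on $\Mf$. In the proofs we may therefore assume that $\Mf=\Spec A$, where $A$ is complex orientable and has a unit in $\pi_2A$. The zero section of $\Ef_0$ is an effective Cartier divisor. After shrinking $\Mf$, it therefore lies in an affine open $U=\Spec C\subset\Ef$, in which it is cut out by a non-zero-divisor $t\in\pi_0C$.

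\begin{lemma}\label{lem:line}
The sheaf $\II$ is locally free of rank one. On $U$ it is free on $t$.
\end{lemma}
\begin{proof}
The exact sequence $0\to\pi_0C\xrightarrow{t}\pi_0C\to\pi_0A\to0$ splits over $\pi_0A$, so it stays exact after tensoring with $\pi_*A$. As $C$ is flat over $A$, we obtain an exact sequence
\[0\to\pi_*C\xrightarrow{\ t\ }\pi_*C\to\pi_*A\to0.\]
Hence $\II(U)=\fib(C\to A)$ is free on $t$. Away from the zero section, $\II\simeq\OO_{\Ef}$.
\end{proof}

Looping $\sigma$ gives a family of sections $S^1\simeq\Omega B\T\to\Map_{\Mf}(\Mf,\Mf\times_{\Ef}\Mf)$. Pulling back functions along these sections defines a map of $\OO_{\Mf}$-algebras
\[\beta\colon e^*e_*\OO_{\Mf}\longrightarrow\OO_{\Mf}^{S^1}.\]
The next lemma is the only place where we use that $\sigma$ is an orientation.

\begin{lemma}\label{lem:bott}
The map $\beta$ is an equivalence.
\end{lemma}
\begin{proof}
As $B\T$ is connected, $\sigma$ lands in the sections of $U$ and so corresponds to a map $\sigma^*\colon C\to A^{B\T}$. Restricting along $S^2\simeq\Sigma\Omega B\T\to B\T$ gives a map $C\to A^{S^2}\simeq A\times_{A^{S^1}}A$, that is, a commutative square
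\[\begin{tikzcd}
C\ar[r]\ar[d]&A\ar[d]\\
A\ar[r]&A^{S^1}.
\end{tikzcd}\]
The induced map $A\otimes_CA\to A^{S^1}$ is $\beta$. Taking horizontal fibers, we see that it is an equivalence if and only if the $A$-linear map
\[A\otimes_C\II(U)\longrightarrow\fib(A\to A^{S^1})\simeq\fib(A^{S^2}\to A)=\Sigma^{-2}A\]
is one. The source is free on $t$, and $t$ is sent to $\sigma^*(t)|_{S^2}\in\widetilde A^0(S^2)=\pi_2A$. By \eqref{eq:orientation}, $\sigma^*(t)$ is a coordinate on $\Spf A^0(B\T)$. Its restriction to $S^2$ thus generates the $\pi_0A$-module $\pi_2A$, and so it is a unit of $\pi_*A$.
\end{proof}

Tensoring $\II\to\OO_{\Ef}$ with $\II^{-1}$ gives a map $s\colon\OO_{\Ef}\to\II^{-1}$. On $\pi_0$, it is the inclusion $\OO_{\Ef_0}\subset\OO_{\Ef_0}(e)$.

\begin{lemma}\label{lem:RR}
The composite $\OO_{\Mf}\to p_*\OO_{\Ef}\xrightarrow{s}p_*\II^{-1}$ is an equivalence.
\end{lemma}
\begin{proof}
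We use the classical facts that $H^0(\Ef_0,\OO(e))$ is free over $\pi_0A$ on the section $1$, that $H^1(\Ef_0,\OO(e))=0$, and that the complement $U'$ of the zero section is affine; see \cite[\S1]{Del} or \cite[Section 2.2]{KM}. They show that
\[0\to\pi_kA\to\pi_k\II^{-1}(U)\oplus\pi_k\II^{-1}(U')\to\pi_k\II^{-1}(U\cap U')\to0\]
is exact for $k=0$. By Lemma~\ref{lem:line}, all the $A$-modules involved are flat. So the sequence for general $k$ arises by tensoring a short exact sequence of flat $\pi_0A$-modules with $\pi_kA$, and it is exact as well. By Mayer--Vietoris, $A\to\Gamma(\II^{-1})$ is an equivalence.
\end{proof}

\section{The K\"unneth formula via Euclid's algorithm}\label{sec:kunneth}
For $\T$-spaces $X$ and $Y$, the two projections induce a map of algebras
\[\kappa_{X,Y}\colon\EllT(X)\otimes\EllT(Y)\longrightarrow\EllT(X\times Y).\]
This section is devoted to the following statement, which is \cite[Theorem 8.1]{GM}.

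\begin{proposition}\label{prop:kunneth}
The map $\kappa_{X,Y}$ is an equivalence whenever $X$ and $Y$ are finite.
\end{proposition}

The proof rests on a comparison map that treats orbits, products of orbits and circles with trivial action alike.

\begin{construction}
Let $\varphi\colon\T\to K$ be a homomorphism to a torus. Write $X_\varphi$ for the space $K$ with $\T$ acting by translation through $\varphi$, and $\Ef[\varphi]$ for the fiber of $\Ef\to\Ell(\B K)$ over the zero section. Note that $\Ef[\varphi]$ is affine over $\Ef$. Passing to quotients gives the left-hand square below.
\[\begin{tikzcd}
{[X_\varphi/\T]}\ar[r]\ar[d]&{[K/K]\simeq\pt}\ar[d]&&\Ell(\B H)\ar[r]\ar[d]&\Mf\ar[d]\\
\B\T\ar[r,"\B\varphi"]&\B K&&\Ef\ar[r]&\Ell(\B K)
\end{tikzcd}\]
Restricting it along an orbit $\T/H\to X_\varphi$ and applying $\Ell$ yields the right-hand square, and hence a map $\Ell(\B H)\to\Ef[\varphi]$ over $\Ef$. This is functorial in the orbit, so in the limit we obtain a map of $\OO_{\Ef}$-algebras
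\[\theta_\varphi\colon\OO_{\Ef[\varphi]}\longrightarrow\EllT(X_\varphi).\]
The left-hand square is functorial in the pair $(K,\varphi)$, and therefore so is $\theta_\varphi$. That is, a homomorphism $\alpha\colon K\to K'$ gives a commutative square of algebras
\begin{equation}\label{eq:natural}
\begin{tikzcd}
\OO_{\Ef[\alpha\varphi]}\ar[r,"\theta_{\alpha\varphi}"]\ar[d]&\EllT(X_{\alpha\varphi})\ar[d]\\
\OO_{\Ef[\varphi]}\ar[r,"\theta_\varphi"]&\EllT(X_\varphi),
\end{tikzcd}
\end{equation}
whose vertical maps are equivalences if $\alpha$ is an isomorphism.
\end{construction}

We only need $K=\T$ and $K=\T^2$, where $\varphi$ is given by an integer or a pair of integers. The $\T$-space $X_n$ is the unit circle of $\rho^n$, and
\[X_{(m,n)}=X_m\times X_n,\qquad\Ef[(m,n)]\simeq\Ef[m]\times_{\Ef}\Ef[n].\]

\begin{lemma}\label{lem:theta}
The map $\theta_n$ is an equivalence for all $n\geq0$.
\end{lemma}
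\begin{proof}
For $n\geq1$, the $\T$-space $X_n$ is the orbit $\T/C_n$, and $\theta_n$ is induced by the equivalence $\Ell(\B C_n)\simeq\Ef[n]$ of (E1).

For $n=0$, the $\T$-space $X_0$ is $S^1$ with the trivial action, so $\EllT(X_0)\simeq\OO_{\Ef}^{S^1}\simeq p^*(\OO_{\Mf}^{S^1})$. As $[0]=e\circ p$, we also have $\OO_{\Ef[0]}\simeq p^*e^*e_*\OO_{\Mf}$. The square attached to a fixed point $z\in X_0$ is the self-homotopy of $\B\T\to\pt\to\B\T$ given by the loop $z\in S^1\simeq\Omega\Map(\pt,\B\T)$. By (E2), $\Ell$ takes this family of self-homotopies to $\Omega\sigma$ precomposed with $p$. Thus $\theta_0\simeq p^*\beta$, which is an equivalence by Lemma~\ref{lem:bott}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kunneth}]
In each variable, the source and target of $\kappa$ take finite colimits to limits, and $\kappa$ is an equivalence if one of the variables is a point. This has two consequences. First, it suffices to treat $X=X_m$ and $Y=X_n$ with $m,n\geq1$. Second, $\kappa_{X,X_0}$ is an equivalence for every $X$, since $X_0$ is a finite colimit of points.

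For $m,n\geq0$, apply \eqref{eq:natural} to the two projections $\T^2\to\T$. As the tensor product is the coproduct of commutative algebras, this identifies $\theta_{(m,n)}$ with the composite
\[\OO_{\Ef[m]}\otimes\OO_{\Ef[n]}\xrightarrow{\ \theta_m\otimes\theta_n\ }\EllT(X_m)\otimes\EllT(X_n)\xrightarrow{\ \kappa\ }\EllT(X_m\times X_n).\]
By Lemma~\ref{lem:theta}, $\kappa_{X_m,X_n}$ is therefore an equivalence if and only if $\theta_{(m,n)}$ is. In particular, $\theta_{(d,0)}$ is an equivalence for every $d\geq0$. Euclid's algorithm provides $\alpha\in\mathrm{GL}_2(\Z)=\mathrm{Aut}(\T^2)$ carrying $(m,n)$ to $(d,0)$, where $d=\gcd(m,n)$. By \eqref{eq:natural}, $\theta_{(m,n)}$ is an equivalence too.
\end{proof}

\begin{corollary}\label{cor:thom}
For $n\geq0$, the sheaf $\II_n=\wEllT(S^{\rho^n})$ is invertible, and there is a natural equivalence $\II_n\otimes\wEllT(X)\simeq\wEllT(S^{\rho^n}\wedge X)$ for pointed finite $\T$-spaces $X$. Moreover, $\wEllT$ takes the inclusion $a\colon S^0\to S^\rho$ to the canonical map $\II\to\OO_{\Ef}$.
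\end{corollary}
\begin{proof}
The cofiber sequence $(X_n)_+\to S^0\to S^{\rho^n}$ and Lemma~\ref{lem:theta} give
\[\II_n\simeq\fib(\OO_{\Ef}\to\OO_{\Ef[n]})\simeq[n]^*\II,\]
which is invertible by Lemma~\ref{lem:line}. The case $n=1$ is the claim about $a$. The natural equivalence arises from Proposition~\ref{prop:kunneth} by passing, in each variable, to the fiber of the restriction to the base point.
\end{proof}

\section{The representing genuine spectrum}\label{sec:spectrum}
We now turn Corollary~\ref{cor:thom} into a genuine $\T$-spectrum. Choose a sequence $n_1=1,n_2,n_3,\dots$ in which every non-negative integer occurs infinitely often. The representations $V_k=\rho^{n_1}\oplus\dots\oplus\rho^{n_k}$, for $k\geq0$, exhaust a complete $\T$-universe. Writing $\Fin$ for pointed finite $\T$-spaces, the equivariant Spanier--Whitehead category is the stable $\infty$-category
\[\SW=\colim\Bigl(\Fin\xrightarrow{S^{\rho^{n_1}}\wedge-}\Fin\xrightarrow{S^{\rho^{n_2}}\wedge-}\cdots\Bigr).\]
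We denote the image of $X$ from the $k$-th stage by $\Sigma^{-V_k}X$. The $\infty$-category of genuine $\T$-spectra is $\mathrm{Ind}(\SW)$; this is the usual definition, and the one adopted in \cite{GM}. By \cite[Corollary 5.3.5.4]{HTT} and \cite[Corollary 1.4.2.23]{HA}, taking mapping spectra identifies $\mathrm{Ind}(\SW)$ with the $\infty$-category of exact functors $\SW^{\op}\to\Sp$.

\begin{construction}\label{con:spectrum}
Put $\LL_k=\II_{n_1}\otimes\dots\otimes\II_{n_k}$ and $F_k(X)=\LL_k^{-1}\otimes\wEllT(X)$. Corollary~\ref{cor:thom} gives natural equivalences
\begin{equation}\label{eq:transition}
F_k(S^{\rho^{n_k}}\wedge X)\simeq\LL_k^{-1}\otimes\II_{n_k}\otimes\wEllT(X)\simeq F_{k-1}(X).
\end{equation}
A functor out of a sequential colimit is specified by a functor on each stage and an equivalence for each transition. We thus obtain
\[F\colon\SW^{\op}\to\QCoh(\Ef),\qquad F(\Sigma^{-V_k}X)=\LL_k^{-1}\otimes\wEllT(X).\]
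It is exact, because each $F_k$ takes finite colimits to limits and every pushout in $\SW$ comes from some stage. We let $R_{\T}$ be the genuine $\T$-spectrum representing $\Gamma\circ F$. Its underlying spectrum is $\Gamma\EllT(\T)=\Gamma(\OO_{\Mf})=R$, and its fixed points are $R^{\B\T}=\Gamma\EllT(\pt)=\Gamma(\OO_{\Ef})$.
\end{construction}

\begin{lemma}\label{lem:comparison}
The $\T$-spectrum $R_{\T}$ agrees with the one defined in \cite[Section 9]{GM}, compatibly with these identifications.
\end{lemma}
\begin{proof}
That spectrum is defined to represent $\Gamma\circ F'$, where $F'$ is an exact symmetric monoidal functor on finite $\T$-spectra extending $\wEllT$ together with its K\"unneth maps. Applying $F'$ to the equivalence $S^{V_k}\wedge\Sigma^{-V_k}X\simeq\Sigma^\infty X$ gives $\LL_k\otimes F'(\Sigma^{-V_k}X)\simeq\wEllT(X)$, naturally in $X$. So $F'$ restricts to $F_k$ on the $k$-th stage. By associativity of the monoidal structure maps, its transition equivalences are those of \eqref{eq:transition}. Hence $F'\simeq F$ on $\SW^{\op}$, by an equivalence that is the identity on the zeroth stage.
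\end{proof}

\section{The fixed points for the circle group}\label{sec:fixed}
It remains to put the pieces together, and here we follow \cite[Section 10]{GM}. We first recall the transfer. Dualizing the cofiber sequence $\T_+\to S^0\xrightarrow{a}S^\rho$ gives a cofiber sequence
\begin{equation}\label{eq:dual}
\Sigma^{-\rho}S^0\xrightarrow{\ \Sigma^{-\rho}a\ }\Sigma^{-\rho}S^\rho\simeq\Sph\longrightarrow D(\Sigma^\infty\T_+).
\end{equation}
The Wirthm\"uller isomorphism, or equivariant Atiyah duality \cite[Theorem III.5.1]{LMS}, identifies the last term with $\Sigma^{-1}\Sigma^\infty\T_+$. By definition, $\tr\colon\Sigma R\to R^{\B\T}$ is obtained by applying the mapping spectrum functor $\uMap(-,R_{\T})$ to the second arrow.

\begin{theorem}\label{thm:main}
The map $(p^*,\tr)\colon R\oplus\Sigma R\to R^{\B\T}$ is an equivalence.
\end{theorem}
\begin{proof}
Since $V_1=\rho$, we have $F(\Sigma^{-\rho}a)=\II^{-1}\otimes\wEllT(a)$. By Corollary~\ref{cor:thom}, this is the map $s\colon\OO_{\Ef}\to\II^{-1}$. Applying $\uMap(-,R_{\T})=\Gamma\circ F$ to \eqref{eq:dual} thus yields a cofiber sequence
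\[\Sigma R\xrightarrow{\ \tr\ }\Gamma(\OO_{\Ef})\xrightarrow{\ s\ }\Gamma(\II^{-1}).\]
By Lemma~\ref{lem:RR}, $s\circ p^*$ is an equivalence from $R$ to the cofiber of $\tr$, which proves the claim.
\end{proof}

By Lemma~\ref{lem:comparison}, this is Theorem~\ref{thm:intro}.

\begin{remark}
If one only wants a splitting of $\Gamma(\OO_{\Ef})$, without naming the second summand as a transfer, then Section~\ref{sec:zero} alone suffices. Indeed, Lemma~\ref{lem:bott} gives $e^*\II\simeq\fib(\OO_{\Mf}\to\OO_{\Mf}^{S^1})\simeq\Sigma^{-2}\OO_{\Mf}$. The fiber of $s$ is therefore $\Sigma^{-1}e_*e^*\II^{-1}\simeq\Sigma e_*\OO_{\Mf}$, and Lemma~\ref{lem:RR} yields $p_*\OO_{\Ef}\simeq\OO_{\Mf}\oplus\Sigma\OO_{\Mf}$.
\end{remark}

\begin{example}
As in \cite{GM}, the case of a torus follows by induction. Let $\Ef^r=\Ell(\B\T^r)$ be the $r$-fold power of $\Ef$ over $\Mf$. The projection $\Ef^r\to\Ef^{r-1}$ is again an oriented elliptic curve, so iterating Theorem~\ref{thm:main} gives
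\[\Gamma(\OO_{\Ef^r})\simeq\bigoplus_{S\subset\{1,\dots,r\}}\Sigma^{|S|}R.\]
For the universal oriented elliptic curve we have $R=\TMF$, and the left-hand side is $\TMF^{\B\T^r}$.
\end{example}

\end{document}
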